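\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\F}_p}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Gal}{\mathsf{Gal}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
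\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tot}{Tot}

\title{Galois extensions of chromatic localizations of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the finite Galois extensions of the $E$-local sphere when $E$ is any wedge of Morava $K$-theories or any complex orientable ring spectrum. The Morava stabilizer group appears only when $E$ is rationally trivial and sees a single finite height at some prime. In all other cases, every Galois extension comes from an unramified extension of number rings or of $p$-adic rings.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Rognes's Galois theory of commutative ring spectra \cite{rognes} gives every Bousfield localization of the sphere an arithmetic of its own. The sphere itself has no nontrivial Galois extensions, by a reduction to Minkowski's theorem. Its localization at a Morava $K$-theory $K(n)$ has many, and they are the basis of most computations in chromatic homotopy theory. This paper determines what happens for the localizations in between.

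Fix a prime $p$, and for a set $S$ of heights let $K(S)=\bigvee_{n\in S}K(n)$. The homological localizations of the $E(n)$-local category are exactly the localizations at $K(S)$ for $S\subseteq\{0,\dots,n\}$ \cite{hovey-strickland}. The Galois group is known for two kinds of $S$. If $S=\{n\}$ with $n>0$, it is the extended Morava stabilizer group, as conjectured by Rognes and proved by Baker and Richter \cite{baker-richter-lt} and Mathew \cite{mathew}. If $S=\{0,\dots,n\}$ with $n>0$, Mathew showed that it is the \'etale fundamental group of $\Z_{(p)}$. To our knowledge, the answer has not been determined for any other $S$ with at least two elements, even for $S=\{1,2\}$. We settle the problem for all sets of heights, finite or infinite, and at all primes simultaneously.

\subsection*{Description of the results}

Let $K(\infty)=H\F_p$. The \emph{support} of a spectrum $E$ at $p$ is
\[\supp_p(E)=\{1\le n\le\infty \mid K(n)_*E\neq0\}.\]
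We call it \emph{unbounded} if it is infinite or contains $\infty$. We say that $E$ is \emph{admissible} if, for every prime $p$, either $\supp_p(E)$ is unbounded or $E/p$ is $E(n)$-local for some $n$. Every wedge of Morava $K$-theories, at any primes, is admissible, and so is every complex orientable ring spectrum (Lemma~\ref{lem:admissible}).

For a finite group $G$, let $\Gal_G(E)$ be the $\infty$-groupoid of $E$-local $G$-Galois extensions of $L_E\Sph$. We do not assume that extensions are faithful. For a commutative ring $\Lambda$, let $\Gal_G(\Lambda)$ be the groupoid of classical $G$-Galois extensions $\cO$ of $\Lambda$. When $\Lambda$ is $\Z_p$ or a subring of $\Q$, each $\cO$ lifts to an \'etale extension $\Sph_\cO$ of the correspondingly completed or localized sphere.

\begin{mainthm}
Let $E$ be an admissible spectrum and $G$ a finite group.
\begin{enumerate}
\item Suppose that $E_\Q\neq0$, and let $\Lambda_E=\Z[\,1/p\mid E/p=0\,]$. Then $\cO\mapsto L_E\Sph_\cO$ is an equivalence
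\[\Gal_G(\Lambda_E)\simeq\Gal_G(E).\]
\item Suppose that $E_\Q=0$. Then $\Gal_G(E)\simeq\prod_p\Gal_G(E/p)$, where $p$ runs over the primes with $E/p\ne0$. For each such prime:
\begin{enumerate}
\item if $\supp_p(E)=\{n\}$ with $n<\infty$, then $\Gal_G(E/p)=\Gal_G(K(n))$;
\item in every other case, $\cO\mapsto L_{E/p}\Sph_\cO$ is an equivalence $\Gal_G(\Z_p)\simeq\Gal_G(E/p)$.
\end{enumerate}
\end{enumerate}
\end{mainthm}

Thus the Galois group is $\pi_1^{\text{\'et}}(\Spec\Lambda_E)$ in case (1), the extended Morava stabilizer group in case (2a), and $\widehat\Z$ in case (2b). Case (2a) is the known one. The theorem says that the extensions coming from the stabilizer group cannot be continued to any second height, higher or lower (Corollary~\ref{cor:nolift}). It also sharpens Rognes's theorem on the sphere: to destroy all Galois extensions, it is enough to retain rational homology and one positive height at each prime (Corollary~\ref{cor:minkowski}).

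In Section~\ref{sec:formal} we reduce the classification to the construction of ring maps from a Galois extension $B$ to algebraic extensions of the sphere. These maps form a set controlled by idempotents, so they can be glued. In Section~\ref{sec:two} we compare two heights $k<n$. The ring $L_{K(k)}(E_k\otimes E_n)$ has commuting actions of the two stabilizer groups, and both actions fix every idempotent. It follows that neither group can have monodromy on $B$ (Theorem~\ref{thm:two}). In Section~\ref{sec:classification} we assemble the heights. Finitely many heights are handled by fracture squares. For infinitely many heights we do not use a convergence theorem. Instead we apply a retraction onto $MU^\wedge_p$ that is not multiplicative, and show that it nevertheless splits $B$ as a ring.

\subsection*{Related and future work}

We use the classification at a single height \cite{devinatz-hopkins,baker-richter-lt,mathew} as an input. The idea of computing Galois groups by gluing is also due to Mathew \cite{mathew}, and Naumann, Pol and Ramzi \cite{npr} study the corresponding problem for $G$-spectra. The categories $\Sp_{K(S)}$ for intervals $S$ were investigated by Heard \cite{heard}, following a suggestion of Hovey and Strickland.

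Two further inputs are classical. The first is Gross's theorem on the monodromy of a formal group whose height jumps \cite{gross}, which extends work of Igusa \cite{igusa} and was applied to adjacent chromatic layers by Torii \cite{torii}. The second is Hovey's splitting of completed cobordism off a product of its $K(n)$-localizations \cite{hovey}. We recall proofs of both in Appendix~\ref{appendix}, in the forms that we need. We do not treat telescopic localizations; see Section~\ref{sec:future}.

\section{A formal framework for extensions of local spheres}\label{sec:formal}

Here we collect the formal part of the argument and recall the case of a single height.

\begin{convention}
We work in the $\infty$-category of spectra, with smash product $\otimes$. A \emph{ring} is an $E_\infty$-ring spectrum. A ring is \emph{connected} if it is nonzero and its $\pi_0$ has no idempotents other than $0$ and $1$. Throughout, $G$ is a finite group.
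\end{convention}

\subsection{Bousfield localizations}

Let $\Sp_E$ be the category of $E$-local spectra and $\hot$ its tensor product. The $E$-local rings form a full subcategory of the category of rings, closed under limits. When a prime is fixed, we write $L_S$ for $L_{K(S)}$ and $K(0)$ for $H\Q$. We use the following standard facts \cite{bousfield,hovey,hovey-strickland}.
\begin{enumerate}
\item[(L1)] There is an equality of Bousfield classes $\langle E\rangle=\langle E_\Q\rangle\vee\bigvee_p\langle E/p\rangle$. Moreover $L_{E/p}Y\simeq(L_EY)^\wedge_p$, and localization at $\bigvee_pE/p$ is $\prod_pL_{E/p}$.
\item[(L2)] If all $F'$-local spectra are $F$-acyclic, then $L_{F\vee F'}Y\simeq L_{F'}Y\times_{L_{F'}L_FY}L_FY$. This applies to $F'=K(k)$ and $F=K(S)$ when $k<\min S$, and to $F'=H\Q$ and $F=\bigvee_pE/p$.
\item[(L3)] If $K(n)_*E\neq0$, then $K(n)$-local spectra are $E$-local. If $E/p$ is $E(n)$-local, then $\langle E/p\rangle=\langle K(\supp_pE)\rangle$.
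\item[(L4)] If $Y$ is dualizable in $\Sp_E$, then $Y\hot Z$ is the function spectrum $\Hom(Y^\vee,Z)$. Hence $Y\hot-$ preserves limits, and it preserves $F$-local objects for every $F$.
\end{enumerate}

\begin{lem}\label{lem:admissible}
Wedges of Morava $K$-theories are admissible. So are complex orientable, homotopy commutative ring spectra.
\end{lem}

\begin{proof}
The first claim is immediate. For the second, suppose that $\supp_p(E)\subseteq\{1,\dots,n\}$, and let $V$ be a finite complex of type $n+1$. The ring spectrum $E_{(p)}\otimes V\otimes V^\vee$ is $K(j)$-acyclic for all $0\le j\le\infty$, so it vanishes by the nilpotence theorem \cite{hopkins-smith}. Thus $E_{(p)}$ is $L_n^f$-local. Since $MU\otimes L_n^f\Sph\simeq MU\otimes L_{E(n)}\Sph$ \cite{ravenel,hovey}, the spectrum $MU\otimes E_{(p)}$ is $E(n)$-local. So are its retract $E_{(p)}$ and the cofiber $E/p$.
\end{proof}

\subsection{Pseudo-torsors and their sections}

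\begin{defn}
Let $B$ be an $E$-local ring with an action of $G$, and let $h\colon B\hot B\to\prod_GB$ be the map with components $b\otimes b'\mapsto b\,g(b')$.
\begin{enumerate}
\item $B$ is a \emph{$G$-Galois extension} of $L_E\Sph$ if $h$ and $L_E\Sph\to B^{hG}$ are equivalences.
\item $B$ is a \emph{pseudo-torsor} if $h$ is an equivalence and $B$ is dualizable in $\Sp_E$.
\end{enumerate}
\end{defn}

\begin{rem}\label{rem:pseudo}
Every Galois extension is dualizable \cite[Proposition 6.2.1]{rognes}, hence a pseudo-torsor. Pseudo-torsors are preserved by further localization. Conversely, a pseudo-torsor is Galois if $B\hot-$ is conservative, since (L4) gives $B\hot B^{hG}\simeq(\prod_GB)^{hG}\simeq B$.
\end{rem}

\begin{notation}
For a pseudo-torsor $B$ in $\Sp_E$ and an $E$-local ring $R$, let $X_B(R)$ be the space of ring maps $B\to R$. The functor $X_B$ preserves limits, and $G$ acts on it by precomposition. We say that $R$ \emph{splits} $B$ if $X_B(R)$ is nonempty.
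\end{notation}

\begin{lem}\label{lem:sections}
The space $X_B(R)$ is discrete, and the following hold.
\begin{enumerate}
\item If $x\in X_B(R)$, the maps $xg$ induce an equivalence $B\hot R\simeq\prod_GR$.
\item If $R$ is connected and splits $B$, then $X_B(R)$ is a $G$-torsor. A map from $R$ to another connected ring then induces a bijection on $X_B$.
\item If $R\to R'$ is injective on idempotents, then $X_B(R)\to X_B(R')$ is injective.
\item An automorphism of $R$ that fixes all idempotents and one element of $X_B(R)$ fixes all of $X_B(R)$.
\item If $R^\bullet$ is a cosimplicial $E$-local ring such that $R^0$ and $R^1$ are connected and $R^0$ splits $B$, then $\Tot R^\bullet$ splits $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Base change of $h$ along $x$ gives (1). The choice of $x$ therefore identifies $X_B(R)$ with the space of $R$-algebra maps $\prod_GR\to R$. By \cite[Section 7.5]{lurie}, this is the set of families $(e_g)_{g\in G}$ of orthogonal idempotents of $\pi_0R$ with sum $1$. The identification is natural in the pair $(R,x)$, and $xg$ corresponds to the family with $e_g=1$. This proves discreteness and (2)--(4).

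In (5), the set $X_B(\Tot R^\bullet)$ is the equalizer of the two coface maps $X_B(R^0)\to X_B(R^1)$. By (2), both are inverse to the bijection induced by the codegeneracy, so they are equal.
\end{proof}

\begin{lem}\label{lem:field}
Let $\kappa$ be a prime field with $H\kappa_*E\neq0$, and let $B$ be a pseudo-torsor in $\Sp_E$. Then $H\kappa_*B$ is concentrated in degree $0$, and it is either zero or a $G$-Galois extension of $\kappa$.
\end{lem}

\begin{proof}
The $H\kappa$-module $H\kappa\otimes B$ is dualizable, so $C=H\kappa_*B$ is finite dimensional. The K\"unneth formula shows that $h$ induces an isomorphism $C\otimes_\kappa C\cong\prod_GC$. If $C\neq0$, comparing the top and bottom degrees of the two sides shows that both degrees are $0$. The isomorphism then says that $C$ is Galois.
\end{proof}

\subsection{Algebraic extensions}

Let $\Lambda$ be $\Z_p$ or a subring of $\Q$, and let $\Sph_\Lambda$ be the corresponding completion or localization of $\Sph$. Suppose that $\Sph\to\Sph_\Lambda$ is an $E$-equivalence. A finite \'etale $\Lambda$-algebra $\cO$ lifts functorially to an \'etale $\Sph_\Lambda$-algebra $\Sph_\cO$, which is a finite free module \cite{baker-richter-real,lurie}. If $\cO$ is $G$-Galois, then $L_E\Sph_\cO$ is a faithful $G$-Galois extension by Remark~\ref{rem:pseudo}.

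\begin{prop}\label{prop:criterion}
The functor $\Gal_G(\Lambda)\to\Gal_G(E)$ is an equivalence provided that
\begin{enumerate}
\item $L_E\Sph_\cO$ is connected for every connected finite Galois extension $\cO$ of $\Lambda$, and
\item every $B\in\Gal_G(E)$ is split by one of these rings.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cO$ be connected with Galois group $\Delta$, and put $A=L_E\Sph_\cO$. If $A$ splits $B$, then $T=X_B(A)$ is a $G$-torsor with a commuting action of $\Delta$. Evaluation is a $(G\times\Delta)$-equivariant equivalence $B\hot A\simeq A^T$. By (L4),
\[B\simeq B\hot A^{h\Delta}\simeq(A^T)^{h\Delta}.\]
The $G$-Galois extension $\cO_T=(\cO^T)^\Delta$ of $\Lambda$ gives rise to the same torsor $T$, so $B\simeq L_E\Sph_{\cO_T}$. This proves essential surjectivity.

Any two extensions $B$ and $B'$ are split by a common $A$, say with torsors $T$ and $T'$. The space of ring maps $B\to B'$ is
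\[X_B(A^{T'})^{h\Delta}=\Map(T',T)^\Delta,\]
which is the set of $\Lambda$-algebra maps $\cO_T\to\cO_{T'}$. Taking $G$-fixed points proves full faithfulness.
\end{proof}

\begin{notation}
When a prime $p$ is fixed, we write $A_m=\Sph_{W(\F_{p^m})}$. Thus $A_1$ is the $p$-complete sphere.
\end{notation}

\subsection{A single height}

Let $0<n<\infty$, and let $\Gamma_n$ be the Honda formal group law, with $[p](x)=x^{p^n}$. We write $E_n$ for the Lubin--Tate spectrum of $\Gamma_n$ over $\Fb$, so that
\[\pi_0E_n=W(\Fb)[[u_1,\dots,u_{n-1}]].\]
Put $u_n=1$ and $I_k=(p,u_1,\dots,u_{k-1})$. We choose the parameters so that the universal deformation has $p$-series $u_kx^{p^k}+\cdots$ modulo $I_k$. The group $\GG_n=\GG_n^\circ\rtimes\widehat\Z$ acts on $E_n$, where $\GG_n^\circ=\Aut(\Gamma_n)$ fixes $W(\Fb)$.

A nonzero pseudo-torsor in $\Sp_{K(n)}$ is a faithful Galois extension, by Remark~\ref{rem:pseudo} and the K\"unneth formula. The following is therefore a restatement of \cite[Theorem 10.9]{mathew}; see also \cite{devinatz-hopkins}, \cite[Section 5.4]{rognes} and \cite{baker-richter-lt}.

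\begin{thm}\label{thm:single}
Every nonzero pseudo-torsor $B$ in $\Sp_{K(n)}$ is split by $E_n$. The functor $B\mapsto X_B(E_n)$ identifies $\Gal_G(K(n))$ with the groupoid of $G$-torsors with a continuous commuting action of $\GG_n$. For every $m\geq1$, the set $X_B(L_{K(n)}A_m)$ consists of the points of $X_B(E_n)$ fixed by $\GG_n^\circ\rtimes m\widehat\Z$.
\end{thm}

\section{Comparing two heights}\label{sec:two}

We fix a prime $p$ throughout this section.

\subsection{Idempotents in iterated localizations}

The corners of the fracture squares have complicated homotopy groups, but we need only their idempotents.

\begin{prop}\label{prop:connected}
Let $S$ be a finite set of positive integers with maximum $n$, and let $0\le k<n$. For every $m\ge1$, the rings $L_SA_m$ and $L_{K(k)}L_SA_m$ are connected.
\end{prop}

\begin{proof}
Let $\Phi$ be $L_S$ or $L_{K(k)}L_S$, and put $A=A_m$. The functor $\Phi$ is exact and lax symmetric monoidal. It inverts $E(n)$-equivalences and mod $p$ equivalences. The ring $\pi_0\Phi E_n$ is one of
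\[\pi_0E_n,\qquad\pi_0E_n[1/p],\qquad(\pi_0E_n[u_k^{-1}])^\wedge_{I_k},\]
each of which is a domain. Since $\Phi A$ maps to $\Phi E_n$, it is nonzero.

Let $e\in\pi_0\Phi A$ be an idempotent. The ring $\Phi(A\otimes E_n)$ is a product of copies of $\Phi E_n$ indexed by the embeddings $\F_{p^m}\to\Fb$. The action of $\widehat\Z$ on $E_n$ permutes the factors transitively and fixes the image of $e$. That image is therefore $0$ or $1$. Replacing $e$ by $1-e$ if necessary, we may assume that it is $0$.

By the theorem of Hopkins and Ravenel (\cite[Chapter 8]{ravenel}, \cite[Theorem 4.18]{mathew}), $L_{E(n)}\Sph$ lies in the thick subcategory generated by the spectra $E_n\otimes Y$. Hence $\Phi A$ lies in the thick subcategory of $\Phi A$-modules generated by the modules $\Phi(A\otimes E_n\otimes Y)$. These are modules over $\Phi(A\otimes E_n)$, so inverting $e$ annihilates them. It follows that $(\Phi A)[e^{-1}]=0$, that is, $e=0$.
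\end{proof}

\subsection{Independence of the stabilizer groups}

The main result of this section is the following.

\begin{thm}\label{thm:two}
Let $B$ be a pseudo-torsor in $\Sp_E$, and let $k<n$ be finite elements of $\supp_p(E)$. Then $K(k)_*B\neq0$ if and only if $K(n)_*B\neq0$. In that case, for both $j=k$ and $j=n$, the group $\GG_j^\circ$ acts trivially on $X_B(E_j)$, and $L_{K(j)}A_{|G|}$ splits $B$.
\end{thm}

The proof rests on a property of a ring that receives maps from both Lubin--Tate spectra.

\begin{prop}\label{prop:independence}
For $0<k<n$, the ring $R=L_{K(k)}(E_k\otimes E_n)$ is nonzero, and $\GG_k^\circ\times\GG_n^\circ$ fixes every idempotent of $\pi_0R$.
\end{prop}

\begin{proof}
Let $\fm$ be the maximal ideal of $\pi_0E_k$. By Landweber exactness, $E_k\otimes E_n$ is even and flat over $E_k$, and its $\pi_0$ classifies isomorphisms between the two formal groups. So $\pi_0R$ is the $\fm$-adic completion of $\pi_0(E_k\otimes E_n)$, and it has the same idempotents as $C=\pi_0(E_k\otimes E_n)/\fm$.

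Since $\Gamma_k$ is defined over $\F_p$, we have $C=\Fb\otimes_{\F_p}C_0$, where $\Spec C_0$ is the scheme over $\pi_0E_n$ of isomorphisms from the universal deformation to $\Gamma_k$. It lies over the locus of height exactly $k$, whose coordinate ring is
\[D=\Fb[[u_k,\dots,u_{n-1}]][u_k^{-1}].\]
By Lazard's theorem, $\Spec C_0\to\Spec D$ is a pro-finite \'etale torsor under $\GG_k^\circ$. In particular $R\ne0$.

Let $\kappa$ be an algebraic closure of the fraction field of $\Fb[[u_{k+1},\dots,u_{n-1}]]$, and consider the map
\[\Fb[[u_k,\dots,u_{n-1}]]\longrightarrow\kappa[[u]],\qquad u_k\longmapsto u.\]
The resulting formal group law has $p$-series $ux^{p^k}+\cdots$, and its special fiber has height $k+1$. By Proposition~\ref{prop:gross}, the torsor has surjective monodromy over $\kappa((u))$. It therefore has surjective monodromy over the domain $D$, so $\Spec C_0$ is connected.

Finally, $C_0$ contains $\Fb$. For each finite field $\F$, the ring $\F\otimes_{\F_p}C_0$ is thus a product of copies of $C_0$, with factors cut out by idempotents of $\F\otimes_{\F_p}\Fb$. All idempotents of $C$ consequently come from $\Fb\otimes_{\F_p}\Fb$, on which both groups act trivially.
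\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $K(n)_*B\neq0$, Theorem~\ref{thm:single} gives a ring map $B\to E_n$. As $K(k)_*E_n\ne0$, it follows that $K(k)_*B\neq0$. If $K(n)_*B=0$, then $B\hot E_n$ is $K(n)$-acyclic, and it is $K(n)$-local by (L4). It is therefore zero, and the K\"unneth formula gives $K(k)_*B=0$.

Now suppose that both groups are nonzero, so that $E_k$ and $E_n$ split $B$. Let $R$ be as in Proposition~\ref{prop:independence}. By Lemma~\ref{lem:sections}(3), the maps
\[X_B(E_k)\longrightarrow X_B(R)\longleftarrow X_B(E_n)\]
are injective. The group $\GG_n^\circ$ fixes the image of the left-hand map, which is nonempty, and it fixes all idempotents of $R$. By Lemma~\ref{lem:sections}(4), it acts trivially on $X_B(R)$, hence on $X_B(E_n)$. The same argument applies to $\GG_k^\circ$.

The action of $\GG_j$ on $X_B(E_j)$ now factors through $\widehat\Z$. The automorphism group of a $G$-torsor has order $|G|$, so $|G|\widehat\Z$ acts trivially. The last claim follows from Theorem~\ref{thm:single}.
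\end{proof}

\section{The classification}\label{sec:classification}

In Sections~\ref{sec:finite} and~\ref{sec:unbounded} we fix a prime $p$ and write $A=A_{|G|}$. We assemble the primes in Section~\ref{sec:rational}.

\subsection{Finitely many heights}\label{sec:finite}

\begin{prop}\label{prop:finite}
Let $B$ be a pseudo-torsor in $\Sp_E$, and let $S\subseteq\supp_p(E)$ be a finite set of at least two integers. If $L_SB\neq0$, then $L_SA$ splits $B$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:two}, the ring $L_{K(j)}A$ splits $B$ for every $j\in S$. We show by induction that $L_TA$ splits $B$ for every nonempty $T\subseteq S$. Suppose that $|T|\geq2$, and put $k=\min T$ and $T'=T\smallsetminus\{k\}$. By (L2), there is a pullback square
\[\xymatrix{
X_B(L_TA)\ar[r]\ar[d] & X_B(L_{T'}A)\ar[d]\\
X_B(L_{K(k)}A)\ar[r] & X_B(L_{K(k)}L_{T'}A).
}\]
All the rings in it are connected, by Proposition~\ref{prop:connected}. The bottom and right-hand maps have nonempty sources, so they are bijections by Lemma~\ref{lem:sections}(2). Hence the pullback is nonempty.
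\end{proof}

\subsection{Unbounded support}\label{sec:unbounded}

\begin{thm}\label{thm:unbounded}
Suppose that $\langle E\rangle=\langle E/p\rangle$ and that $\supp_p(E)$ is unbounded. Then every $A_m$ is $E$-local, and $A$ splits every nonzero pseudo-torsor in $\Sp_E$.
\end{thm}

We treat the two kinds of unbounded support separately. In both cases $\Sph\to A_1$ is an $E$-equivalence, so $A_1$ is the unit of $\Sp_E$ once we know that it is local.

\begin{prop}\label{prop:infinity}
Theorem~\ref{thm:unbounded} holds if $\infty\in\supp_p(E)$.
\end{prop}

\begin{proof}
Put $H=H\F_p$. Convergence of the Adams resolution gives $A_m\simeq\Tot(A_m\otimes H^{\otimes(\bullet+1)})$. Thus $A_m$ is $H$-local, hence $E$-local. By (L4), a nonzero pseudo-torsor $B$ is $H$-local, so $H_*B\neq0$. By Lemma~\ref{lem:field}, $H_*B$ is a $G$-Galois extension of $\F_p$, and so it maps to $\F_{p^{|G|}}$. This gives a ring map
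\[B\longrightarrow H\otimes B\longrightarrow H\F_{p^{|G|}}\simeq A\otimes H.\]
The rings $A\otimes H^{\otimes(s+1)}$ are connected, so Lemma~\ref{lem:sections}(5) applies.
\end{proof}

For the rest of this subsection, $S=\supp_p(E)$ is an infinite set of integers. Put
\[M=(A\otimes MU)^\wedge_p,\qquad P=\prod_{j\in S}L_{K(j)}M,\]
and let $\iota\colon M\to P$ be the natural map. Here $I_n$ denotes the ideal $(p,v_1,\dots,v_{n-1})$ of $MU_*$. Recall that the $K(n)$-localization of an $MU$-module $N$ is $(v_n^{-1}N)^\wedge_{I_n}$ \cite{hovey}. In particular, $\pi_*L_{K(n)}M=(v_n^{-1}M_*)^\wedge_{I_n}$, and $M_*$ injects into this ring.

Since $L_{K(n)}$ does not commute with infinite products, the next statement requires proof.

\begin{lem}\label{lem:uniform}
For $n\in S$, the map
\[L_{K(n)}P\longrightarrow\prod_{j\in S,\ j\ge n}L_{K(n)}L_{K(j)}M\]
is injective on idempotents.
\end{lem}

\begin{proof}
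The finitely many factors of $P$ with $j<n$ are $K(n)$-acyclic and may be omitted. For an $MU$-module $N$, write $Q(N)=v_n^{-1}(N\otimes_{MU}MU/I_n)$. Then $Q(N)\simeq Q(L_{K(n)}N)$, and $Q$ is conservative on $K(n)$-local modules.

For $j\geq n$, the sequence $p,v_1,\dots,v_{n-1}$ is regular on $\pi_*L_{K(j)}M$, and $v_n$ acts injectively on the quotient $C_j$. The projections therefore induce an injection
\[\pi_*Q(L_{K(n)}P)=v_n^{-1}\prod_{j\geq n}C_j\longrightarrow\prod_{j\geq n}v_n^{-1}C_j=\prod_{j\geq n}\pi_*Q(L_{K(n)}L_{K(j)}M).\]
An idempotent $e$ of $L_{K(n)}P$ that vanishes in every factor acts by zero on the target, hence on the source. So $Q$ annihilates the summand $(L_{K(n)}P)[e^{-1}]$, and $e=0$.
\end{proof}

\begin{prop}\label{prop:infinite}
Theorem~\ref{thm:unbounded} holds if $\supp_p(E)$ is an infinite set of integers.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:hovey}, $MU^\wedge_p$ is $K(S)$-local. Each spectrum $(A_m\otimes MU^{\otimes(s+1)})^\wedge_p$ is a product of suspensions of $MU^\wedge_p$, so it is $K(S)$-local as well. These spectra are connected rings, and their totalization is $A_m$ by convergence of the Adams--Novikov resolution. Hence $A_m$ is $K(S)$-local, and by Lemma~\ref{lem:sections}(5) it suffices to show that $M$ splits a given nonzero pseudo-torsor $B$.

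By (L4), $B$ is $K(S)$-local. So $K(j)_*B\neq0$ for some $j\in S$, and then for all $j\in S$ by Theorem~\ref{thm:two}. By Propositions~\ref{prop:finite} and~\ref{prop:connected}, the sets $X_B(L_TA)$, for finite nonempty $T\subset S$, form a directed inverse system of $G$-torsors and bijections. Choose a compatible family of elements, and let $x_j\in X_B(L_{K(j)}M)$ be the image of the element for $T=\{j\}$. If $n\le j$, then $x_n$ and $x_j$ have the same image in $X_B(L_{K(n)}L_{K(j)}M)$, since both come from $L_{\{n,j\}}A$.

The $x_j$ define a ring map $x\colon B\to P$. For each $n\in S$, the two composites in the square
\[\xymatrix@C=3.5pc{
B\ar[r]^-{x}\ar[d]_-{x_n} & P\ar[d]\\
L_{K(n)}M\ar[r]^-{L_{K(n)}\iota} & L_{K(n)}P
}\]
agree after projection to each $L_{K(n)}L_{K(j)}M$ with $j\geq n$. By Lemmas~\ref{lem:uniform} and~\ref{lem:sections}(3), the square commutes.

As a spectrum, $M$ is a finite sum of copies of $MU^\wedge_p$. Proposition~\ref{prop:hovey} therefore provides a map of spectra $r\colon P\to M$ with $r\iota\simeq\mathrm{id}$. Put $f=rx\colon B\to M$. Composing the square with $L_{K(n)}r$ shows that
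\[B\xrightarrow{\ f\ }M\longrightarrow L_{K(n)}M\]
is homotopic to $x_n$ for every $n\in S$.

Extend the maps $fg$, for $g\in G$, to an $M$-module map $\theta\colon B\hot M\to\prod_GM$. After $K(n)$-localization, $\theta$ becomes the equivalence of rings that Lemma~\ref{lem:sections}(1) attaches to $x_n$. The source and target of $\theta$ are $K(S)$-local by (L4), so $\theta$ is an equivalence. Moreover $\pi_*\theta$ is multiplicative, because $M_*$ injects into $\pi_*L_{K(n)}M$. Thus $\pi_*(B\hot M)\cong\prod_GM_*$ as $M_*$-algebras. If $e$ is the idempotent of one factor, then $M\to(B\hot M)[e^{-1}]$ is an equivalence of rings. Hence $M$ splits $B$.
\end{proof}

Propositions~\ref{prop:infinity} and~\ref{prop:infinite} together prove Theorem~\ref{thm:unbounded}.

\subsection{Assembling the primes}\label{sec:rational}

Let $E$ be admissible, and let $\mathcal P$ be the set of primes with $E/p\neq0$. We first record what has been proved at a single prime.

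\begin{prop}\label{prop:local}
Let $p\in\mathcal P$.
\begin{enumerate}
\item For every $m\geq1$, the ring $L_{E/p}A_m$ and its rationalization are connected, and $\pi_0L_{E/p}A_m$ admits a ring map to $W(\Fb)$.
\item Unless $\supp_p(E)$ consists of a single integer, every object of $\Gal_G(E/p)$ is split by $L_{E/p}A_{|G|}$.
\end{enumerate}
\end{prop}

\begin{proof}
A Galois extension of a nonzero ring is nonzero. If the support is unbounded, then $L_{E/p}A_m=A_m$, and both claims follow from Theorem~\ref{thm:unbounded}. Otherwise $L_{E/p}=L_S$ for a finite set $S$, by (L3), and we apply Propositions~\ref{prop:connected} and~\ref{prop:finite}. The map to $W(\Fb)$ is obtained from the map $L_SA_m\to E_n$, where $n=\max S$, by sending $u_1,\dots,u_{n-1}$ to $0$.
\end{proof}

\begin{proof}[Proof of part (2) of the Main Theorem]
If $E_\Q=0$, then $\Sp_E\simeq\prod_{p\in\mathcal P}\Sp_{E/p}$ as symmetric monoidal categories, by (L1). This gives the product decomposition. Case (a) follows from (L3). Case (b) follows from Propositions~\ref{prop:local} and~\ref{prop:criterion}.
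\end{proof}

From now on we suppose that $E_\Q\ne0$, and we fix $B\in\Gal_G(E)$. Since $p$-completion preserves limits, $L_{E/p}B$ lies in $\Gal_G(E/p)$ by (L1).

\begin{lem}\label{lem:rational}
Let $p\in\mathcal P$.
\begin{enumerate}
\item There is a ring map $\pi_0B_\Q\to W(\Fb)[1/p]$.
\item Let $R=L_{E/p}A_m$. Then $X_B(R)\to X_B(R_\Q)$ is a bijection.
\end{enumerate}
\end{lem}

\begin{proof}
If $\supp_p(E)$ is a single integer $n$, put $R'=E_n$ and $\Delta=\GG_n^\circ\rtimes m\widehat\Z$. Otherwise put $R'=L_{E/p}A_{m|G|}$, and let $\Delta$ be its cyclic Galois group over $R$. By Theorem~\ref{thm:single} and Proposition~\ref{prop:local}, in both cases $R'$ splits $B$, the rings $R'$ and $R'_\Q$ are connected, and $X_B(R)=X_B(R')^\Delta$. Also $\pi_0R'$ maps to $W(\Fb)$, which proves (1).

For (2), we may assume that $X_B(R_\Q)$ is nonempty. Then $\Delta$ has a fixed point on $X_B(R'_\Q)$. The map $X_B(R')\to X_B(R'_\Q)$ is a $\Delta$-equivariant bijection, so $X_B(R)$ is nonempty. Now apply Lemma~\ref{lem:sections}(2).
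\end{proof}

\begin{proof}[Proof of part (1) of the Main Theorem]
We verify the hypotheses of Proposition~\ref{prop:criterion} for $\Lambda=\Lambda_E$. Let $\cO$ be a connected finite Galois extension of $\Lambda$, with fraction field $F$. For each prime $\fp$ of $\cO$ above some $p\in\mathcal P$, put $R_\fp=L_{E/p}\Sph_{\cO_\fp}$, where $\cO_\fp$ is the completion at $\fp$. Let $R=\prod_\fp R_\fp$. By (L1) and (L2),
\[L_E\Sph_\cO\simeq HF\times_{R_\Q}R.\]
An idempotent of this pullback is determined by its images in $HF$ and in the $R_\fp$. The image in $HF$ is $0$ or $1$. The image in $R_\fp$ has the same value, since $R_\fp$ and $(R_\fp)_\Q$ are connected. So $L_E\Sph_\cO$ is connected.

We claim next that $R_\Q\to\prod_\fp(R_\fp)_\Q$ is injective on idempotents. Write an idempotent in the kernel as $a/N$, with $a=(a_\fp)\in\pi_0R$ and $N'(a^2-Na)=0$ for positive integers $N$ and $N'$. If $\fp\nmid NN'$, then $a_\fp/N$ is an idempotent of $\pi_0R_\fp$ that vanishes rationally, so $a_\fp=0$. The finitely many remaining $a_\fp$ are torsion. Hence $a$ is torsion, which proves the claim.

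It remains to split $B$. The ring $B_\Q$ is nonzero: this follows from Lemma~\ref{lem:rational}(1) if $\mathcal P$ is nonempty, and otherwise $B_\Q=B$. By Lemma~\ref{lem:field}, $B_\Q$ is the Eilenberg--MacLane spectrum of a $G$-Galois extension of $\Q$. This extension is a product of copies of a Galois number field $F$, and $F$ is unramified at every $p\in\mathcal P$ by Lemma~\ref{lem:rational}(1). The integral closure $\cO$ of $\Lambda$ in $F$ is therefore a connected Galois extension of $\Lambda$.

Projection to a factor gives $x\in X_B(HF)$. By Lemma~\ref{lem:rational}(2), for every $\fp$ there is $y_\fp\in X_B(R_\fp)$ with the same image as $x$ in $X_B((R_\fp)_\Q)$. By the claim and Lemma~\ref{lem:sections}(3), the elements $x$ and $(y_\fp)\in X_B(R)$ have the same image in $X_B(R_\Q)$. They define a point of $X_B(L_E\Sph_\cO)$.
\end{proof}

\subsection{Examples and consequences}

\begin{exmp}
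For $0<k<n$, the Galois group of the $(K(k)\vee\dots\vee K(n))$-local sphere is $\widehat\Z$. The same holds for $K(k)\vee K(n)$, however far apart the heights are. For $K(0)\vee K(n)$, and for the harmonic localization at $\bigvee_{0\le n<\infty}K(n)$, the Galois group is that of the maximal extension of $\Q$ unramified at $p$.
\end{exmp}

\begin{cor}\label{cor:minkowski}
Let $E\neq0$ be admissible. All finite Galois extensions of $L_E\Sph$ are trivial if and only if $E_\Q\neq0$ and $E/p\ne0$ for every prime $p$.
\end{cor}

\begin{proof}
If the conditions hold, then $\Lambda_E=\Z$, which has no nontrivial connected Galois extensions by Minkowski's theorem. If $E_\Q\neq0$ and $E/p=0$, then $\Lambda_E[\zeta_{p^2}]$ gives a nontrivial extension. If $E_\Q=0$, then some factor in part (2) of the Main Theorem has nontrivial extensions.
\end{proof}

For instance, the corollary applies to $H\Q\vee\bigvee_pK(n_p)$ for any choice of one positive height $n_p$ at each prime.

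\begin{cor}\label{cor:nolift}
Let $U$ be an open normal subgroup of $\GG_n$, and let $0\le k\le\infty$ with $k\neq n$. If the Galois extension $L_{K(n)}\Sph\to E_n^{hU}$ is the $K(n)$-localization of a $(K(k)\vee K(n))$-local Galois extension, then $U$ contains $\GG_n^\circ$.
\end{cor}

\begin{proof}
By the Main Theorem, $E_n^{hU}\simeq L_{K(n)}\Sph_\cO$ for a finite \'etale algebra $\cO$ over $\Z_{(p)}$ or $\Z_p$. This extension is split by some $L_{K(n)}A_m$. By Theorem~\ref{thm:single}, $\GG_n^\circ$ acts trivially on the corresponding torsor $\GG_n/U$.
\end{proof}

\section{Future directions}\label{sec:future}

\subsection{Telescopic localizations}

If a ring spectrum $E$ has bounded support at $p$, the proof of Lemma~\ref{lem:admissible} shows that $E/p$ is $L_n^f$-local for some $n$. Among ring spectra, the Main Theorem therefore omits only localizations that owe their existence to the failure of the telescope conjecture \cite{bhls}. Our argument does not cover them, since it begins with the classification of $K(n)$-local extensions. Carmeli, Schlank and Yanovski \cite{csy} lift all abelian $K(n)$-local extensions to the $T(n)$-local sphere. Corollary~\ref{cor:nolift} shows that adding a second height behaves quite differently.

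\subsection{Non-discrete groups}

Rognes's definition allows stably dualizable groups in place of finite ones; see also \cite{keidar}. The spaces $X_B(R)$ are then no longer discrete, and gluing them requires more than the idempotents of the iterated localizations. We have not determined which such extensions can be continued across two heights.

\appendix

\section{Two classical inputs}\label{appendix}

In this appendix we recall proofs of the results of Gross and Hovey used above.

\subsection{Monodromy at a jump in height}

\begin{prop}[Gross \cite{gross}]\label{prop:gross}
Let $\kappa$ be an algebraically closed field of characteristic $p$, and put $q=p^k$. Let $\Gamma$ be a formal group law over $\kappa[[u]]$ with $[p](x)=ux^q+\cdots$ whose special fiber has height $k+1$. Then the absolute Galois group of $\kappa((u))$ acts on the $\GG_k^\circ$-torsor of isomorphisms $\Gamma\to\Gamma_k$ through a surjection onto $\GG_k^\circ$.
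\end{prop}

\begin{proof}
Write $[p](x)=V(x^q)$. Then $V(y)=uy+\cdots$, and modulo $u$ the series $V$ begins with a unit times $y^p$. Let $\phi(x)=\sum_{j\geq1}b_jx^j$ be an isomorphism over the separable closure. From $\phi([p](x))=\phi(x)^q$ we obtain
\[b_j^q-u^jb_j=r_j,\qquad r_j=\sum_{i<j}c_{ij}b_i,\]
where $c_{ij}\in\kappa[[u]]$ is the coefficient of $y^j$ in $V(y)^i$. This coefficient is divisible by $u$ if $pi>j$, and it is a unit if $pi=j$.

Normalize the valuation by $v(u)=1$, and put $\epsilon_m=1/((q-1)q^m)\le 1$. We claim that $v(b_{p^m})=\epsilon_m$ and that $v(b_j)>\epsilon_m$ for $j<p^m$. For $m=0$ this follows from $b_1^{q-1}=u$.

Assume the claim for $m-1$, and let $p^{m-1}<j\le p^m$. By induction on $j$, all earlier $b_i$ have positive valuation. The terms of $r_j$ with $pi>j$ thus have valuation greater than $1$. Those with $pi\le j$ have valuation at least $\epsilon_{m-1}$, with equality exactly when $i=p^{m-1}$ and $j=p^m$. So $v(r_j)\geq\epsilon_{m-1}$, with equality exactly when $j=p^m$. The equation for $b_j$ now forces $v(b_j)>0$, whence $v(u^jb_j)>\epsilon_{m-1}$. Therefore $qv(b_j)\geq\epsilon_{m-1}$, with equality exactly when $j=p^m$. This proves the claim.

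The Galois orbit of $\phi$ modulo $x^{p^m+1}$ consequently has at least $(q-1)q^m$ elements. This number is the index in $\GG_k^\circ$ of the subgroup of automorphisms congruent to $x$ modulo $x^{p^m+1}$. The monodromy surjects onto each of the corresponding quotients. Its image is closed, so it is all of $\GG_k^\circ$.
\end{proof}

\subsection{A splitting of complex cobordism}

\begin{prop}[Hovey \cite{hovey}]\label{prop:hovey}
If $S$ is an infinite set of positive integers, then the map of spectra $MU^\wedge_p\to\prod_{n\in S}L_{K(n)}MU$ has a left inverse up to homotopy.
\end{prop}

\begin{proof}
Write the map as $M\to P$, and let $I$ denote Brown--Comenetz duality with coefficients in $\Q_p/\Z_p$. Since $MU$ has finite type, $M\simeq I(I\,MU)$. Hence
\[[Z,M]\cong\Hom\big(\pi_0(Z\otimes I\,MU),\Q_p/\Z_p\big)\]
for every spectrum $Z$. It is therefore enough to show that $\pi_*(M\otimes Y)\to\pi_*(P\otimes Y)$ is injective for all $Y$. By passing to filtered colimits, we may assume that $Y$ is finite.

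The module $MU_*Y$ has a finite filtration whose quotients are suspensions of $MU_*$ modulo finitely generated invariant prime ideals \cite{landweber}. Only the ideals $I_j$ at $p$, with $I_0=0$, contribute after $p$-localization. Choose $n\in S$ larger than every $j$ that occurs. Both $M$ and $L_{K(n)}MU$ are Landweber exact, and the maps
\[M_*/I_j\longrightarrow(v_n^{-1}M_*/I_j)^\wedge_{I_n}\]
are injective. By induction along the filtration, $\pi_*(M\otimes Y)\to\pi_*(L_{K(n)}MU\otimes Y)$ is injective. This map factors through $\pi_*(P\otimes Y)$.
\end{proof}

\end{document}
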